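\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cat}{{}^\frown}
\newcommand{\abar}{\bar a}
\newcommand{\bbar}{\bar b}
\newcommand{\cbar}{\bar c}
\newcommand{\dbar}{\bar d}
\newcommand{\ebar}{\bar e}
\newcommand{\sbar}{\bar s}
\newcommand{\tbar}{\bar t}
\newcommand{\ubar}{\bar u}
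\newcommand{\vbar}{\bar v}
\newcommand{\xbar}{\bar x}
\newcommand{\ybar}{\bar y}

\title{Indiscernibles and monadic NIP: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Braunfeld and Laskowski that characterizes monadic NIP by the behavior of indiscernible sequences. First, we derive their three conditions from one dichotomy for a singleton and a cut in a sequence. Second, we recover monadic NIP by gluing an automorphism to the identity map. This replaces the decompositions of models and the counting of types on which the earlier proof rests.
\end{abstract}

\maketitle

\section{Introduction}

A complete theory is \emph{monadically NIP} if no expansion of one of its models by unary predicates has the independence property. The notion goes back to Baldwin and Shelah \cite{BS,Sh}, and it is the form that NIP takes in hereditary classes of relational structures \cite{EMonNIP}. Since the definition ranges over all colorings of all models, one wants criteria that can be checked in the original language. Braunfeld and Laskowski \cite{Ind} give three such criteria in terms of indiscernible sequences, and this paper gives a direct proof of their theorem.

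\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For a complete theory $T$, the following are equivalent.
\begin{enumerate}[(1)]
\item $T$ is monadically NIP.
\item $T$ admits widening of indiscernibles.
\item $T$ is dp$^+$-minimal.
\item $T$ is dp-minimal and has endless indiscernible triviality.
\end{enumerate}
\end{theorem}

The proof in \cite{Ind} depends on the structure theory of \cite{Sh,MonNIP}. Widening is deduced from Shelah's dichotomy for finite satisfiability (the \emph{f.s.\ dichotomy}), using f.s.\ sequences and stationarity over full sets. The equivalence of (1) and (4) is quoted from \cite{MonNIP,Corr}. The implications back to (1) pass through the theorem that a theory without coding on tuples is monadically NIP. That theorem is proved by establishing the f.s.\ dichotomy, decomposing models, bounding the number of types across a decomposition, and showing that such a bound survives unary expansions. The recent papers on forking in these theories \cite{Ch,La} take the characterizations of \cite{MonNIP,Corr} as input.

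We use none of this theory. Our only tools are compactness, Ramsey's theorem, and the textbook fact that two tuples with the same type over a model can be joined by two indiscernible sequences.

In Section \ref{sec:cut}, we show that (2) and (3) are restatements of a \emph{cut dichotomy}, modeled on the f.s.\ dichotomy but mentioning only an indiscernible sequence and a singleton. It follows from monadic NIP by adding one Skolem function, and it yields endless indiscernible triviality by one shift of a sequence. Widening in theories without coding is essentially due to Blumensath \cite[Theorem 4.14]{Bl}, and the failure of our dichotomy is a variant of the pre-coding configurations of \cite{MonNIP}. So for Section \ref{sec:dich} we claim only the arrangement.

In Section \ref{sec:glue}, we prove $(4)\Rightarrow(1)$, which is the main simplification. It follows from a statement saying that unary predicates give parameters no new way to disturb an indiscernible sequence.

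\begin{proposition}[Proposition \ref{prop:glue}]
Let $T$ be dp-minimal with endless indiscernible triviality, and let $\II$ be a $\Q$-indexed sequence that is indiscernible in a monadic expansion of a model of $T$. If $\II$ is indiscernible over each element of $B$ in the original language, then it is indiscernible over $B$ in the expansion.
\end{proposition}

To prove this, we take an automorphism of the expansion that slides $\II$ along itself, and redefine it to be the identity on every point over which $\II$ is indiscernible in the original language. The new map clearly preserves unary predicates. Thus it only has to be checked in the original language, and no induction on formulas of the expansion is needed. To our knowledge, this argument is new.

\section{Indiscernibles and cuts}\label{sec:cut}

\subsection{The cut dichotomy}\label{sec:dich}

We work in a monster model $\C$ of a complete $L$-theory $T$. We assume $\C$ is infinite, since otherwise all four conditions hold trivially. We write $\abar\equiv_A\bbar$ for equality of $L$-types over $A$. For a sequence $\II=(\abar_i:i\in I)$, the symbols $\II_U$, $\II_{<r}$, etc.\ denote the evident subsequences. The terms $\abar_i$ may be taken to be finite tuples throughout, or small tuples throughout; the proofs are the same.

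Indiscernible sequences are infinite, but we also call a finite sequence indiscernible over $A$ if any two of its subsequences of equal length have the same type over $A$. We use two remarks without comment: $\II$ is indiscernible over $\bbar$ if and only if $(\abar_i\bbar:i\in I)$ is indiscernible, and a convex piece of an indiscernible sequence is indiscernible over the remaining terms.

The conditions in Theorem \ref{thm:intro} are defined as in \cite{Ind}.

\begin{definition}
$T$ is \emph{dp-minimal} if, given an indiscernible $\II=(\abar_i:i\in\Q)$ and a singleton $b$, there is $r\in\R\cup\{\pm\infty\}$ such that $\II_{<r}$ is indiscernible over $\II_{>r}b$ and $\II_{>r}$ is indiscernible over $\II_{<r}b$.

It is \emph{dp$^+$-minimal} if $r$ can be chosen so that $\II_{<r}$ is indiscernible over $\II_{\ge r}b$ and $\II_{>r}$ is indiscernible over $\II_{\le r}b$.
\end{definition}

\begin{definition}
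$T$ \emph{admits widening of indiscernibles} if, given an indiscernible $(\abar_i:i\in I)$ and a singleton $b$, there are a linear order $J\supseteq I$ with at most one new point, an index $j^*\in J$, and an indiscernible sequence $(\abar_jb_j:j\in J)$ that retains the given $\abar_i$ and has $b_{j^*}=b$.
\end{definition}

\begin{definition}
$T$ has \emph{endless indiscernible triviality} if, whenever an indiscernible sequence with no first or last index is indiscernible over each element of a set $B$, it is indiscernible over $B$.
\end{definition}

We add one more condition, which will link the others.

\begin{definition}
$T$ has the \emph{cut dichotomy} if, for every indiscernible sequence $\II_0\cat\II_1$ and every singleton $c$, either $\II_0$ is indiscernible over $\II_1c$ or $\II_1$ is indiscernible over $\II_0c$.
\end{definition}

By finite character, the cut dichotomy fails exactly when there are a singleton $c$ and finite subsequences $\ubar,\vbar$ of an indiscernible sequence, with $\ubar$ preceding $\vbar$, such that
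\begin{equation}\label{eq:fail}
\ubar\text{ is not indiscernible over }\vbar c,\quad\text{and}\quad\vbar\text{ is not indiscernible over }\ubar c.
\end{equation}

Here is all the background we need. It holds in every theory.

\begin{fact}\label{fact}
Let $A$ be a small set.
\begin{enumerate}[(a)]
\item For every infinite sequence $\II$ and infinite linear order $J$, there is an $A$-indiscernible sequence indexed by $J$ that is \emph{based on $\II$ over $A$}: its increasing tuples satisfy each formula over $A$ that holds of all increasing tuples from $\II$.
\item An $A$-indiscernible sequence, or any subsequence of one, extends to an $A$-indiscernible sequence on any larger index order. An $A$-indiscernible sequence is indiscernible over some small model containing $A$.
\item If $N$ is a small model and $\dbar\equiv_N\dbar'$, there is $\JJ=(\ebar_n:n<\omega)$ such that $\dbar\cat\JJ$ and $\dbar'\cat\JJ$ are both $N$-indiscernible.
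\end{enumerate}
\end{fact}

Part (a) is Ramsey's theorem with compactness \cite[Lemma 5.1.3]{TZ}. Part (b) follows by applying (a), over $A$ or over a model containing $A$, and then an automorphism fixing $A$. For (c), take a Morley sequence over $N\dbar\dbar'$ of a global coheir of $\tp(\dbar/N)$; see \cite[Chapter 2]{Guide}.

\begin{lemma}\label{lem:code}
If $T$ is monadically NIP, then $T$ has the cut dichotomy.
\end{lemma}

\begin{proof}
Suppose $c$ and the subsequences $\ubar,\vbar$ of an indiscernible $\II$ satisfy \eqref{eq:fail}. Conjoining witnesses for the two failures gives $\theta(\xbar,\ybar,z)\in\tp(\ubar,\vbar,c)$ such that every realization of $\theta$ satisfies \eqref{eq:fail}. All increasing tuples from $\II$ of the right length satisfy $\exists z\,\theta$.

Add a Skolem function $f$ for $\exists z\,\theta$. In the larger language, take an indiscernible sequence of order type $\omega+\omega$ based on $\II$. Divide its first half into consecutive blocks $\ubar_0,\ubar_1,\dots$ as long as $\ubar$, and its second half into consecutive blocks $\vbar_0,\vbar_1,\dots$ as long as $\vbar$. Put $c_{k,\ell}=f(\ubar_k,\vbar_\ell)$. Then
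\begin{equation}\label{eq:code}
\models\theta(\ubar_i,\vbar_j,c_{k,\ell})\iff(i,j)=(k,\ell).
\end{equation}
Indeed, the implication from right to left is the choice of $f$. If $i\ne k$, then the block $\ubar_i$ is indiscernible over $\ubar_k\vbar_j\vbar_\ell$ in the larger language, hence over $\vbar_jc_{k,\ell}$, and so $\theta$ fails. The case $j\ne\ell$ is symmetric.

Now forget $f$. Choose $R\subseteq\omega^2$ such that every finite subset of $\omega$ has the form $\{i:(i,j)\in R\}$, and name $P=\{c_{k,\ell}:(k,\ell)\in R\}$ by a unary predicate. By \eqref{eq:code}, the formula $\exists z\,(P(z)\wedge\theta(\xbar,\ybar,z))$ holds of $(\ubar_i,\vbar_j)$ exactly when $(i,j)\in R$. So it has the independence property.
\end{proof}

The next proof locates $b$ by taking a maximal initial segment, as is done for f.s.\ sequences in \cite[Lemma 3.2]{MonNIP}, following \cite{Sh}.

\begin{lemma}\label{lem:widen}
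If $T$ has the cut dichotomy, then $T$ admits widening of indiscernibles.
\end{lemma}

\begin{proof}
Let $(\abar_i:i\in I)$ and $b$ be given. Extend the sequence to an indiscernible $\II=(\abar_i:i\in K)$, where $K\supseteq I$ is Dedekind complete and has no endpoints. If $\II$ is indiscernible over $b$, take $b_j=b$ for all $j$. Otherwise, fix a finite subsequence that is not indiscernible over $b$, and let
\[
S=\{t\in K:\II_{<t}\text{ is indiscernible over }\II_{\ge t}b\}.
\]
No index above the fixed subsequence is in $S$, and by the dichotomy every index below it is. So $r=\sup S$ exists in $K$. By finite character, $\II_{<r}$ is indiscernible over $\II_{\ge r}b$. For each $t>r$, the dichotomy makes $\II_{\ge t}$ indiscernible over $\II_{<t}b$, so $\II_{>r}$ is indiscernible over $\II_{\le r}b$. Hence, for increasing tuples of indices $\sbar<r<\tbar$, the type
\[
p_{m,n}=\tp(\abar_{\sbar},\abar_rb,\abar_{\tbar})
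\]
depends only on the lengths $m$ of $\sbar$ and $n$ of $\tbar$. All lengths occur, since $K$ has no endpoints.

For each $i\in K$, choose $b_i$ such that $(\abar_{\sbar},\abar_ib_i,\abar_{\tbar})$ realizes $p_{|\sbar|,|\tbar|}$ whenever $\sbar<i<\tbar$. This is possible by compactness: the requirement for one pair $\sbar,\tbar$ can be met since $\II$ is indiscernible, and it implies the requirements for all subtuples.

Let $(\abar'_ib'_i:i\in K)$ be indiscernible and based on $(\abar_ib_i:i\in K)$. It satisfies the same requirements, so $(\abar'_i:i\in K)b'_r\equiv\II b$. After an automorphism, $\abar'_i=\abar_i$ for all $i$ and $b'_r=b$. Restrict to $J=I\cup\{r\}$.
\end{proof}

\subsection{Triviality}

We next suppose that a sequence is indiscernible over $b$ and over $c$ but not over $bc$, and produce a conjugate of $b$ that violates the cut dichotomy.

\begin{lemma}\label{lem:triv}
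If $T$ has the cut dichotomy, then $T$ has endless indiscernible triviality.
\end{lemma}

\begin{proof}
Suppose $\II=(\abar_i:i\in I)$ and $B$ are a counterexample. We may take $B$ finite and minimal, so it has at least two elements $b,c$. After appending the other elements of $B$ to every term, $\II$ is indiscernible over $b$ and over $c$, but not over $bc$.

We first arrange a $b$-indiscernible sequence $(\ebar_td_t:t\in\Q)$ such that, writing $\EE=(\ebar_t:t\in\Q)$, the following hold for each $t$.
\begin{enumerate}[(i)]
\item $\EE$ is indiscernible over $d_t$.
\item If $U$ is an open interval containing $t$, then $\EE_U$ is not indiscernible over $bd_t$.
\end{enumerate}
By Lemma \ref{lem:widen} applied to $(\abar_ib:i\in I)$ and $c$, there is a $b$-indiscernible $(\abar_jc_j:j\in J)$ with $c_{j^*}=c$. Since $\II$ is not indiscernible over $bc$, the order $I$ does not lie strictly on one side of $j^*$. As $I$ has no endpoints, it has infinitely many points on each side of $j^*$. Take a $b$-indiscernible sequence $(\abar'_kc'_k)$ based on $(\abar_jc_j)$ over $b$ and indexed by $\Q\times\{0,1\}$ in lexicographic order. Put $\ebar_t=\abar'_{(t,0)}$. Put $d_t=c'_{(t,0)}$ if $j^*\in I$, and $d_t=c'_{(t,1)}$ otherwise. For an open interval $U\ni t$, finite subsequences of $\EE_U$ occupy the same positions relative to the index of $d_t$ as those of $\II$ do relative to $j^*$. So the former realize together with $bd_t$ exactly the types that the latter realize together with $bc$. This gives (i) and (ii).

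By (i), the sequence $(\ebar_td_{-1}:t\in\Q)$ is indiscernible. Applying the dichotomy to it and $d_1$, we find that $\EE_{<0}$ or $\EE_{>0}$ is indiscernible over $d_{-1}d_1$. Replacing $t$ by $-t$ if necessary, we may assume it is $\EE_{>0}$. So some automorphism fixes $d_{-1}$ and $d_1$ and sends $\ebar_t$ to $\ebar_{t+1}$ for all $t>0$. Let $b'$ be the image of $b$. Now $\EE_{>0}$ is indiscernible over $bd_{-1}$, and by (ii) it is not indiscernible over $bd_1$. Therefore
\begin{equation}\label{eq:shift}
\EE_{>1}\text{ is indiscernible over }b'd_{-1}\text{ but not over }b'd_1.
\end{equation}

Apply the dichotomy to $b'$ and the pieces $(\ebar_td_t:t\le1)$ and $(\ebar_td_t:t>1)$. If the first piece is indiscernible over $b'$ and the second piece, then $d_{-1}$ and $d_1$ have the same type over $b'\EE_{>1}$. If the second is indiscernible over $b'$ and the first, then $\EE_{>1}$ is indiscernible over $b'd_1$. Both conclusions contradict \eqref{eq:shift}.
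\end{proof}

\section{Naming unary predicates}\label{sec:glue}

We now turn to the implication $(4)\Rightarrow(1)$. We need dp-minimality in its familiar form for two sequences. Recall that two sequences are \emph{mutually indiscernible} if each is indiscernible over the other.

\begin{lemma}\label{lem:dp}
Let $T$ be dp-minimal, let $\II=(\abar_t:t\in\Q)$ and $\KK=(\ebar_t:t\in\Q)$ be mutually indiscernible, and let $c$ be a singleton. Then $\II$ or $\KK$ is indiscernible over $c$.
\end{lemma}

\begin{proof}
If not, translate the two index sets so that neither $\II_{<0}$ nor $\KK_{>0}$ is indiscernible over $c$. The sequence $(\abar_t\ebar_t:t\in\Q)$ is indiscernible, and no $r$ witnesses dp-minimality for it and $c$.
\end{proof}

An indiscernible sequence $\II$ divides the monster model into two parts,
\[
Y_\II=\{c\in\C:\II\text{ is indiscernible over }c\}\qquad\text{and}\qquad X_\II=\C\setminus Y_\II.
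\]
The elements of $Y_\II$ are the orthogonal points of \cite[Section 2.2]{Ind}. The next lemma says that $X_\II$ distinguishes no more tuples of such points than a suitable small model does. Laskowski \cite[Proposition 3.1]{La} combines triviality with Fact \ref{fact}(c) in a similar way to study invariant types.

\begin{lemma}\label{lem:inv}
Let $T$ be dp-minimal with endless indiscernible triviality. Let $\II=(\abar_i:i\in\Q)$ be indiscernible, and let $N$ be a small model containing $\II_{<0}$. If $\dbar,\dbar'$ are finite tuples from $Y_\II$ and $\dbar\equiv_N\dbar'$, then $\dbar\equiv_{X_\II}\dbar'$.
\end{lemma}

\begin{proof}
Choose $\JJ=(\ebar_n:n<\omega)$ as in Fact \ref{fact}(c). Let $\II'$ be a $\Q$-indexed sequence that is indiscernible over $\dbar\dbar'\JJ$ and based on $\II_{<0}$ over this set. The sequences $\dbar\cat\JJ$ and $\dbar'\cat\JJ$ are indiscernible over $\II_{<0}$, hence over $\II'$. By triviality, $\II$ is indiscernible over $\dbar\dbar'$, so $\II'\equiv_{\dbar\dbar'}\II$. Moving $\II'$ and $\JJ$ by an automorphism that fixes $\dbar\dbar'$, we may assume that $\II$ itself is mutually indiscernible with $\dbar\cat\JJ$ and with $\dbar'\cat\JJ$. (We make no further use of $N$.)

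Extend $\dbar\cat\JJ$ to a $\Q$-indexed sequence $\KK$ that is indiscernible over $\II$. Each finite subsequence of $\KK$ has the same type over $\II$ as one of $\JJ$, so $\II$ and $\KK$ are mutually indiscernible. By Lemma \ref{lem:dp}, $\KK$ is indiscernible over each element of $X_\II$. By triviality, it is indiscernible over every finite subset of $X_\II$. Thus $\dbar\equiv_{X_\II}\ebar_0$. The same argument gives $\dbar'\equiv_{X_\II}\ebar_0$.
\end{proof}

Let $L^+$ extend $L$ by unary predicates, and let $T^+\supseteq T$ be a complete $L^+$-theory. As usual, we choose its monster model $\C^+$ so that the $L$-reduct is a monster model $\C$ of $T$. The sets $X_\II$ and $Y_\II$ are still computed in $L$.

\begin{proposition}\label{prop:glue}
Let $T$ be dp-minimal with endless indiscernible triviality. If $\II=(\abar_i:i\in\Q)$ is $L^+$-indiscernible, then it is $L^+$-indiscernible over $Y_\II$.
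\end{proposition}

\begin{proof}
Let $\sbar,\tbar$ be increasing tuples of indices of the same length. We will find an automorphism of $\C^+$ that fixes $Y_\II$ pointwise and sends $\abar_{\sbar}$ to $\abar_{\tbar}$. After a translation, we may assume all these indices are positive.

By Fact \ref{fact}(b), $\II_{>0}$ is $L^+$-indiscernible over a small $N\preceq\C^+$ containing $\II_{\le0}$. Choose an order automorphism $g$ of $\Q_{>0}$ with $g(\sbar)=\tbar$, and then $\sigma\in\Aut(\C^+/N)$ with $\sigma(\abar_i)=\abar_{g(i)}$ for all $i>0$. Since $\sigma$ acts on $\II$ by an order automorphism of the indices, it maps each of $X_\II$ and $Y_\II$ onto itself. So the following map is a permutation of $\C$:
\[
\tau(c)=\begin{cases}\sigma(c)&\text{if }c\in X_\II,\\ c&\text{if }c\in Y_\II.\end{cases}
\]
For finite tuples $\cbar$ from $X_\II$ and $\dbar$ from $Y_\II$, we have
\[
\cbar\,\dbar\;\equiv\;\sigma(\cbar)\,\sigma(\dbar)\;\equiv\;\sigma(\cbar)\,\dbar,
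\]
where the second step is Lemma \ref{lem:inv} applied to $\sigma(\dbar)\equiv_N\dbar$. Hence $\tau$ is an $L$-automorphism. It sends each point either to itself or to its image under $\sigma$, so it also preserves the new unary predicates. Thus $\tau\in\Aut(\C^+)$.

Finally, $\tau$ agrees with $\sigma$ on $\II$. Indeed, if a coordinate $e$ of some $\abar_i$ lies in $Y_\II$, then indiscernibility over $e$ forces that coordinate to equal $e$ in every term, so $\sigma(e)=e$. Therefore $\tau(\abar_{\sbar})=\abar_{\tbar}$.
\end{proof}

\begin{theorem}\label{thm:main}
For a complete theory $T$, the following are equivalent.
\begin{enumerate}[(1)]
\item $T$ is monadically NIP.
\item $T$ admits widening of indiscernibles.
\item $T$ is dp$^+$-minimal.
\item $T$ is dp-minimal and has endless indiscernible triviality.
\item $T$ has the cut dichotomy.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(5)\Rightarrow(2)$ These are Lemmas \ref{lem:code} and \ref{lem:widen}.

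$(2)\Rightarrow(3)$ Given an indiscernible $\II=(\abar_i:i\in\Q)$ and $b$, widen to $(\abar_jb_j:j\in J)$ with $b_{j^*}=b$. Let $r=\sup\{q\in\Q:q<j^*\}$, taken in $\R\cup\{\pm\infty\}$. The sets $\Q_{<r}$ and $\Q_{>r}$ are convex in $J$ and omit $j^*$. So each of $\II_{<r}$ and $\II_{>r}$ is indiscernible over $b$ and the remaining terms.

$(3)\Rightarrow(5)$ Suppose $\ubar,\vbar,c$ satisfy \eqref{eq:fail}. Extend $\ubar\cat\vbar$ to a $\Q$-indexed indiscernible sequence, and take $r$ given by dp$^+$-minimality for $c$. Either $\ubar$ lies entirely below $r$, and so is indiscernible over $\vbar c$, or $\vbar$ lies entirely above $r$, and so is indiscernible over $\ubar c$. This contradicts \eqref{eq:fail}.

$(3)\Rightarrow(4)$ Dp-minimality is immediate, and triviality follows from (5) by Lemma \ref{lem:triv}.

$(4)\Rightarrow(1)$ Suppose $\phi(\xbar,\ybar)$ has the independence property in the theory $T^+$ of a monadic expansion of a model of $T$. By Fact \ref{fact}(a) and compactness, there are an $L^+$-indiscernible $\II=(\abar_i:i\in\Q)$ and a finite tuple $\bbar$ such that $\{i:\C^+\models\phi(\abar_i,\bbar)\}$ is dense and codense in $\Q$. Dp-minimality of $T$ gives a point $r$ for each coordinate of $\bbar$. Let $U$ be a nonempty open interval of $\Q$ whose convex hull in $\R$ avoids these finitely many points. Then $\II_U$ is $L$-indiscernible over each coordinate of $\bbar$. Since $U\cong\Q$, Proposition \ref{prop:glue} shows that $\II_U$ is $L^+$-indiscernible over $\bbar$. But $\phi(\abar_i,\bbar)$ takes both truth values on $U$.
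\end{proof}

The characterization by coding on tuples from \cite{MonNIP}, which is an input to the proof in \cite{Ind}, now comes out as a consequence.

\begin{corollary}
$T$ fails to be monadically NIP if and only if there are an $L$-formula $\theta$, tuples $\ubar_i,\vbar_j$, and singletons $c_{k,\ell}$, for $i,j,k,\ell<\omega$, satisfying \eqref{eq:code}.
\end{corollary}

\begin{proof}
If $T$ is not monadically NIP, then the cut dichotomy fails by Theorem \ref{thm:main}, and the proof of Lemma \ref{lem:code} produces \eqref{eq:code}. The last paragraph of that proof gives the converse.
\end{proof}

\end{document}
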